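\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathcal E}
\def\Id{\mathrm{Id}}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Diophantine inequality for almost all words]
{An exponential Diophantine inequality in ${\bf SO(3)}$ for almost all words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A basic principle of metric number theory is that a typical number has no
better rational approximations than a count of fractions predicts. For a.e.
$x$ and every $\epsilon>0$, the distance from $qx$ to the integers exceeds
$q^{-1-\epsilon}$ once $q$ is large \cite{Kh}. Kleinbock and Margulis
\cite{KM} showed that the principle survives restriction to nondegenerate
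submanifolds of $\R^n$.

The corresponding problem for rotations concerns the $4\cdot3^{n-1}$ reduced
words of length $n$ in two elements $A,B\in SO(3)$. If their values were
independent random points of the group, the one closest to a given rotation
would lie at distance about $3^{-n/3}$ from it. Gamburd, Jakobson and Sarnak
\cite{GJS} asked whether for a.e. pair there is a constant $D$ such that
\begin{equation}\label{conj}
\|w(A,B)-\Id\|\ge D^{-n}
\end{equation}
for all nontrivial reduced words $w$ of length $n$. Free pairs with algebraic
entries have this property, and Bourgain and Gamburd \cite{BG} proved that it
implies a spectral gap. The question has also been studied for the affine
group \cite{V1} and for nilpotent groups \cite{ABRS}.

Kaloshin and Rodnianski \cite{KR} proved that for every $C\in SO(3)$ and a.e.
pair one has $\|w(A,B)-C\|\ge D^{-n^2}$. To our knowledge this is the best
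published bound valid for all words. There are also results which count the
words close to a given point. Breuillard \cite{Br} showed that for every pair
generating a dense subgroup, the proportion of words within $\exp(-n^K)$ of the
identity is exponentially small, where $K$ is a large constant. Varj\'u's
estimate for random walks \cite{V2} implies that a proportion at most
$\exp(-cn^{1/3})$ of the words violates (\ref{conj}). In both results the set
of bad words depends on the pair.

In this paper we replace $n^2$ by $n$ in the theorem of Kaloshin and Rodnianski
for all words outside one set, which is {\it independent of the pair} and has
density $\exp(-n^{1-o(1)})$. The base is the one predicted by the count above:
for a.e. pair, all the remaining words satisfy
\[
\|w(A,B)-C\|\ge 3^{-n/3-o(n)}.
\]
We do not prove (\ref{conj}) for the exceptional words, so the question of
\cite{GJS} is not settled here.

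Here is the plan of the proof. Up to conjugation a pair depends on three
parameters. The square in \cite{KR} arises because a word may vanish to high
order as a function of them. If it has only well-conditioned simple zeros, the
Borel--Cantelli lemma gives the exponential bound. We therefore show that the
value and the first derivative of a random word are jointly well spread, down
to the scale $\exp(-n^{1-o(1)})$.

If they were not, the random walk would be trapped for a long time in a small
set. Such a set also traps, to a controlled extent, every random word built
from the walk by multiplication and by the pigeonhole principle. So it is
enough to build one well spread random word by these operations, at almost
linear cost. We do this by induction on the scale. Commutators produce
monomials in the parameters, and with their help we obtain many words that
differ as functions on a small cube. Pigeonholing these words and evaluating
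at a generic point gives rotations of any prescribed small size, at low cost.
Conjugates of these rotations fill the next range of scales.

Several ingredients are borrowed. Iterated commutators come from the
Solovay--Kitaev theorem \cite{DN,Ku}, which Dolgopyat \cite{Do} found
independently and applied to random walks. Lemma \ref{nash} is the standard
passage from a Faber--Krahn inequality to a heat kernel bound, as in
\cite{GMT}. Conditionally independent copies are used as in the entropy form
of the Balog--Szemer\'edi--Gowers lemma \cite{T}. As in \cite{KR}, genericity
enters through a Remez-type inequality. The last section discusses the
exceptional words.

\section{Statement of the result}

Let $F$ be the free group on $a,b$. A {\it word} is an element $w\in F$, and
$|w|$ is its reduced length. We use the operator norm on matrices and write
$\mu$ for the Haar measure on $SO(3)$. Put
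\[
s_n=\bigl\lceil n\exp\bigl(-5000(\log n)^{2/3}\bigr)\bigr\rceil=n^{1-o(1)}.
\]
Call $\E\subset F$ {\it thin} if, for all large $n$, it contains a proportion
at most $e^{-s_n/2}$ of the words of length $n$.

\begin{Thm}\label{main}
For every $C\in SO(3)$ there is a thin set $\E\subset F$ such that, for
$\mu\times\mu$-a.e. pair $(A,B)$ and every $D>3^{1/3}$,
\[
\|w(A,B)-C\|\ge D^{-|w|}\quad
\text{for all but finitely many } w\in F\setminus\E .
\]
\end{Thm}

There is also a version in coordinates. For
$\theta=(\alpha,\beta,\gamma)\in\R^3$ let $A$ be the rotation by $\alpha$ about
$(1,0,0)$ and $B$ the rotation by $\beta$ about $(\cos\gamma,\sin\gamma,0)$.
Write $w(\theta)=w(A,B)$ and $\Theta=(0,2\pi)^3$.

\begin{Thm}\label{main1}
For every $C\in SO(3)$ there is a thin set $\E\subset F$ such that, for
Lebesgue a.e. $\theta\in\Theta$ and every $D>3^{1/3}$,
\[
\|w(\theta)-C\|\ge D^{-|w|}\quad
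\text{for all but finitely many } w\in F\setminus\E .
\]
\end{Thm}

Both theorems follow from a statement about first jets. By the Leibniz rule,
every partial derivative of order $k$ satisfies
\begin{equation}\label{der}
\|\partial^kw(\theta)\|\le(2|w|)^k.
\end{equation}
For $x\in\R^3$ let $\hat x$ be the matrix of $y\mapsto x\times y$. We call
$w(\theta)$ the {\it position} of $w$. Its {\it velocity} is the $3\times3$
matrix $v$ whose columns satisfy $\partial_iw(\theta)=\hat v_iw(\theta)$. The
pairs $(g,v)$ form a twelve-dimensional group
\[
J=SO(3)\ltimes M_3(\R),\qquad (g,v)(g',v')=(gg',v+gv'),
\]
and $j_\theta(w)=(w(\theta),v)$ defines a homomorphism $F\to J$. We give $J$
the left invariant distance $\|g-g'\|+\|v-v'\|$ and the bi-invariant measure
$m=\mu\times\mathrm{Leb}$. Right multiplication by $(g,v)$ is
$(1+\|v\|)$-Lipschitz. Random words always take finitely many values.

\begin{Def}
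A random word $u$ is $(\sigma,\tau)$-flat at $\theta$ if
\[
\P\{\dist(j_\theta(u),x)\le e^{-\sigma}\}\le e^{\tau-12\sigma}
\quad\text{for all }x\in J.
\]
\end{Def}

Covering a set $S\subset J$ by balls, we get for such a word
\begin{equation}\label{cover}
\P\{j_\theta(u)\in S\}=O\bigl(e^\tau m(S^+)\bigr),
\end{equation}
where $S^+$ is the $e^{-\sigma}$-neighborhood of $S$. The same holds in $J^3$
for three independent copies of $u$, with $3\tau$ in place of $\tau$.

\begin{Thm}\label{flat}
For a.e. $\theta\in\Theta$ and all large $n$, a uniformly chosen word of length
$n$ is $(s_n,s_n/10)$-flat at $\theta$.
\end{Thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main1}]
Let $S\subset SO(3)$ be a point or a nontrivial conjugacy class. It is a
compact submanifold of codimension $k=3$ or $k=1$. Constants in this proof may
depend on $S$. Let $\Sigma\subset J$ consist of the jets with position in $S$
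which are not transversal to $S$. Non-transversality means $\det v=0$ if $k=3$,
and three linear conditions on $v$ if $k=1$. In both cases the
$\delta$-neighborhood of $\Sigma$ meets the region $\|v\|=O(n)$ in a set of
measure at most $n^{O(1)}\delta^4$.

Write $s=s_n$, and let $\Theta_n$ be the set of $\theta\in\Theta$ at which the
uniform word of length $n$ is $(s,s/10)$-flat. Put a word $w$ of length $n$
into $\E$ if
\[
\dist(j_\theta(w),\Sigma)\le e^{-s}\quad\text{for some }\theta\in\Theta_n .
\]
A maximal $e^{-s}$-separated subset of $\Theta_n$ has $O(e^{3s})$ points. By
(\ref{der}), the jet of such a word is $O(n^2e^{-s})$-close to $\Sigma$ at one
of them. By (\ref{cover}) the proportion of these words is at most
$n^{O(1)}e^{3s+s/10-4s}$. So $\E$ is thin.

Let $w\notin\E$, $|w|=n$ and $\delta\le e^{-2s}$. Cover $\Theta$ by $O(e^{6s})$
cubes of side $e^{-2s}$. Suppose that a cube contains a point
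$\theta\in\Theta_n$ with $\dist(w(\theta),S)\le\delta$. Let $f$ be a submersion
to $\R^k$, from a fixed finite family, which cuts out $S$ near $w(\theta)$. The
$k$-th singular value of the derivative of $f\circ w$ at $\theta$ is at least
$ce^{-s}$, and this derivative varies by $O(n^2e^{-2s})$ on the cube. Hence on
each slice of the cube parallel to a suitable $k$-plane, $f\circ w$ multiplies
distances by at least $ce^{-s}/2$. Adding over the cubes,
\begin{equation}\label{meas}
\mathrm{Leb}\{\theta\in\Theta_n:\ \dist(w(\theta),S)\le\delta\}
=O(e^{9s}\delta^k).
\end{equation}
Take $S=\{C\}$ and $\delta=D^{-n}$. Since $s_n=o(n)$, the series
$\sum3^ne^{9s_n}D^{-3n}$ converges. By Theorem \ref{flat}, a.e. $\theta$ lies in
$\Theta_n$ for all large $n$. The Borel--Cantelli lemma, applied to rational
$D$, gives Theorem \ref{main1}.

A Haar distributed pair is obtained by choosing $\theta\in\Theta$ with a bounded
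density and conjugating by an independent Haar distributed $g$. This gives
Theorem \ref{main} for $C=\Id$. For $C\ne\Id$ take $S$ to be the conjugacy class
of $C$. It is a surface, so for every rotation $h$
\begin{equation}\label{orbit}
\mu\{g:\ \|ghg^{-1}-C\|\le\delta\}=O(\delta^2),
\end{equation}
and this set is empty unless $\dist(h,S)\le\delta$. Together with (\ref{meas})
this again gives the bound $O(e^{9s}\delta^3)$, and we conclude as before.
\end{proof}

It remains to prove Theorem \ref{flat}. From now on all implied constants are
absolute.

\section{Admissible Words and Reduction to a Construction}

Let $\omega$ be the probability measure on $F$ with mass $1/2$ at the identity
and $1/8$ at each of $a^{\pm1},b^{\pm1}$. Let $\xi_n$ be the product of $n$
independent letters with law $\omega$.

Fix $\theta$ and $\sigma\ge1$, and write $j=j_\theta$, $\varrho=e^{-\sigma}$.
Divide $J$ into the Voronoi cells of a maximal $\varrho/2$-separated set. Each
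cell has measure comparable to $\varrho^{12}$. In measuring distances we
identify a cell with its center. For cells $y,y'$ and a letter $g$ put
\[
K_g(y,y')=\frac{m(j(g)y\cap y')}{m(y)},\qquad K=\sum_g\omega(g)K_g .
\]
The $K_g$ are Markov operators, and $K_g^*=K_{g^{-1}}$ in $\ell^2(m)$. Since
$K_1$ is the identity, $0\le K\le1$. By left invariance,
\begin{equation}\label{track}
\prod_{i=1}^nK_{g_i}(y_{i-1},y_i)>0\ \Longrightarrow\
\dist(j(g_n\cdots g_1)y_0,y_n)\le n\varrho .
\end{equation}
As $\dist(j(g),1)\le5$ for each letter, $n$ steps increase the distance from the
identity by at most $6n$. For a finite set $Y$ of cells, let $\Lambda(Y)$ be
the largest eigenvalue of the restriction of $K$ to $Y$.

\begin{Lm}\label{nash}
Let $n\ge12\sigma$ and $\tau\ge0$. Suppose that $\Lambda(Y)\le1-12\sigma/n$
whenever $Y$ lies within distance $20n$ of the identity and
$m(Y)\le e^{-\tau}$. Then $\xi_{n'}$ is $(\sigma,\tau+O(\log n))$-flat at
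$\theta$ for every $n'\ge2n$.
\end{Lm}

\begin{proof}
Start the chain $K$ at a cell within distance $13n$ of the identity, and let
$f_i$ be its density after $i$ steps. The set $\{f_i>e^\tau\}$ has measure at
most $e^{-\tau}$. With $\mathcal D(f)=\langle(1-K)f,f\rangle$ we have, for
$i<n$,
\[
\|f_i\|^2-\|f_{i+1}\|^2\ge\mathcal D(f_i)\ge\mathcal D\bigl((f_i-e^\tau)_+\bigr)
\ge\frac{12\sigma}n\bigl(\|f_i\|^2-2e^\tau\bigr).
\]
Since $\|f_0\|^2=O(e^{12\sigma})$, this gives $\|f_n\|^2=O(e^\tau)$. By
reversibility and the Cauchy--Schwarz inequality, the chain started at the cell
of the identity has density $O(e^\tau)$ after $2n$ steps. By (\ref{track}) it
can be coupled with $j(\xi_{2n})$ so that their distance is $O(n\varrho)$. This
proves the claim for $n'=2n$. Flatness persists under left multiplication by an
independent word.
\end{proof}

We shall bound $\Lambda(Y)$ using the fact that a flat word escapes from small
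sets. Let $u$ be $(\sigma,\tau)$-flat, let $Y$ lie within distance $\ell\ge1$ of
the identity, and let $y\in Y$. Applying (\ref{cover}) to the balls of radius
$2\ell^2\varrho$ about the points $y'y^{-1}$ gives
\begin{equation}\label{escape}
\P\{\dist(j(u)y,y')\le\ell\varrho\text{ for some }y'\in Y\}
=O\bigl(\ell^{24}e^\tau m(Y)\bigr).
\end{equation}

For the rest of this section and the next, $s$ is a large integer and
\[
z=\lceil(\log s)^{1/3}\rceil,\quad L=2^z,\quad H=L^{9z},\quad
\lambda=H^{10},\quad n_0=H^{700}.
\]
Thus $H=s^{o(1)}$, while $H$ exceeds every fixed power of $\log s$.

A {\it label} for a random word $u$ is any random variable $\phi$ with finitely
many values, defined on the same probability space. Let $\tilde u$ be a copy of
$u$ that is conditionally independent of $u$ given $\phi$. We call
$\tilde u^{-1}u$ the {\it reflection} of $u$ with respect to $\phi$.

\begin{Def}
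Admissible random words and their weights are generated by the following rules.
\begin{enumerate}
\item $\xi_{n_0}$ is admissible of weight $1$.
\item If $u,u'$ are independent and admissible of weights $N,N'$, then $u'u$ is
admissible of weight $N+N'$, and $u^{-1}$ is admissible of weight $N$.
\item Any reflection of an admissible word of weight $N$ is admissible of
weight $2N$.
\item An admissible word of weight $N$, conditioned on an event of probability
at least $1-e^{-4\lambda N}$, is admissible of weight $N+1$.
\end{enumerate}
\end{Def}

Admissibility does not depend on $\theta$. By the last rule, weights may be
increased at will. A word of weight $N$ has length at most $n_0N$, which is at
most $s^2$ if $N\le s$.

\begin{Lm}\label{transfer}
Suppose that an admissible word of weight $N\le s$ is $(s,\tau)$-flat at
$\theta$. Take $\sigma=s$. If $Y$ lies within distance $s^2$ of the identity and
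$\Lambda(Y)\ge e^{-\lambda/n_0}$, then
$m(Y)\ge s^{-O(1)}e^{-\tau-4\lambda N}$.
\end{Lm}

\begin{proof}
Let $f\ge0$ be a unit eigenfunction with eigenvalue $\Lambda=\Lambda(Y)$.
Shrinking $Y$, we may assume that $f>0$ on $Y$. Put $\nu(y)=f(y)^2m(y)$. We
claim that for every admissible word, of law $P$ and weight $N$, there is a
measure $Q$ on $Y\times F\times Y$ such that
\begin{itemize}
\item[(i)] both marginals of $Q$ on $Y$ are at most $\nu$, and the total mass is
at least $1-(3N-1)e^{-\lambda}$;
\item[(ii)] $Q(y,w,Y)$ and $Q(Y,w,y)$ are at most $e^{(4N-1)\lambda}P(w)\nu(y)$;
\item[(iii)] $\dist(j(w)y,y')\le n_0N\varrho$ whenever $Q(y,w,y')>0$.
\end{itemize}
For the flat word the mass is at least $1/2$ by (i). It is at most
$s^{O(1)}e^{4\lambda N+\tau}m(Y)$ by (ii), (iii) and (\ref{escape}). So the claim
proves the lemma. We check it rule by rule. Property (iii) always follows from
(\ref{track}) and left invariance.

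{\it Rule 1.} With $n=n_0$ put
\[
Q(y_0,w,y_n)=\Lambda^{-n}f(y_0)f(y_n)m(y_0)
\sum\prod_{i=1}^n\omega(g_i)K_{g_i}(y_{i-1},y_i),
\]
where the sum is over paths in $Y$ and letters with $g_n\cdots g_1=w$. This
measure is invariant under $(y,w,y')\mapsto(y',w^{-1},y)$ and has marginals
$\nu$. The integral of $f(y')/f(y)$ is at most $\Lambda^{-n}\le e^\lambda$.
Remove the triples for which this ratio or its inverse exceeds $e^{2\lambda}$.
The mass removed is at most $2e^{-\lambda}$, and what remains satisfies (ii).

{\it Rule 2.} For the inverse, reverse the triples. For the product, give the
mass $Q(y,w,y')Q'(y',w',y'')/\nu(y')$ to $(y,w'w,y'')$, and add over all
choices. The marginals are at most $\nu$, and the factors in (ii) multiply. If
$q,q'$ are the two marginals in $y'$, the total mass is
$\sum qq'/\nu\ge\sum(q+q'-\nu)$. This gives (i).

{\it Rule 3.} Put $P_i(w)=\P\{u=w,\phi=i\}$ and
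\[
Q_i(y,w,y')=Q(y,w,y')\frac{P_i(w)}{P(w)},\qquad q_i(y')=Q_i(Y,F,y').
\]
Discard the pairs $(i,y')$ with $q_i(y')<e^{-\lambda}P_i(F)\nu(y')$. They carry
mass at most $e^{-\lambda}$. For every other pair give the mass
\[
Q_i(y,w,y')\,Q_i(\tilde y,\tilde w,y')/q_i(y')
\]
to $(y,\tilde w^{-1}w,\tilde y)$. Then (i) holds with weight $2N$. Moreover
\[
Q_i(Y,\tilde w,y')/q_i(y')\le e^{4N\lambda}P_i(\tilde w)/P_i(F).
\]
So the sum of these masses over $\tilde y$ and $y'$ is at most
\[
e^{(8N-1)\lambda}\nu(y)P_i(w)P_i(\tilde w)/P_i(F).
\]
This gives one half of (ii), and the other half is symmetric.

{\it Rule 4.} Multiply $Q(y,w,y')$ by the conditional probability of the event
given $u=w$. By (ii) the mass lost is at most $e^{-\lambda}$, and (ii) holds for
the conditioned law.
\end{proof}

The next section proves the following.

\begin{Prop}\label{prop}
For a.e. $\theta\in\Theta$ and all large $s$, some admissible word of weight at
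most $s/(H\lambda)$ is $(s,s/H)$-flat at $\theta$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{flat}]
By Proposition \ref{prop} and Lemma \ref{transfer}, the hypothesis of Lemma
\ref{nash} holds with $\sigma=s$, $\tau=s/30$ and $24sH^{690}$ steps. Hence
$\xi_{n'}$ is $(s,s/20)$-flat for all $n'\ge sH^{700}$. For $s=s_n$ we have
$sH^{700}=s\,2^{6300z^2}\le n$.

The walk has speed $1/4$, so with probability at least $1/2$ it has length $n$
at some time between $n$ and $10n$. Given its length, it is uniformly
distributed. Therefore the uniform law on words of length $n$ is at most twice
the sum of the laws of $\xi_n,\dots,\xi_{10n}$. Since $\log n=o(s_n)$, the
theorem follows.
\end{proof}

\section{Construction of a Flat Admissible Word}

Put
\[
\sigma_k=L^kH^{20},\qquad N_k=(64L)^k,\qquad \tau_k=H^2\lambda N_k .
\]
Say that $\theta$ has {\it level} $k$ if some admissible word of weight $N_k$ is
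$(\sigma_k,\tau_k)$-flat at $\theta$. We only consider $k$ with $\sigma_k<Ls$.
Then $L^k\le s$, so $64^k\le H$ and
\begin{equation}\label{room}
\lambda N_k\le H^{-9}\sigma_k .
\end{equation}
In particular all the admissible words below have length at most $s^2$.

Let $k_0=6z-7$. Fix $k\ge k_0$ with $\sigma_k<s$, and put
\[
d=\sigma_k/2,\qquad t=\sigma_{k-k_0}/2=L^{-k_0}d .
\]
We shall pass from the levels $k-k_0$ and $k$ to the level $k+1$.

Write $\|\cdot\|_U$ for the supremum norm on a cube $U$. Taylor polynomials on a
cube are taken at its center, in the variable rescaled to $[-1,1]^3$. If the
half-side is $\rho$, then by (\ref{der}) the coefficients of $w$ of degree $i$
are at most $(2|w|\rho)^i$, and the remainder after degree $M$ is at most
$(6|w|\rho)^{M+1}$. For a polynomial of degree at most $M$, the supremum on
$[-1,1]^3$ and the largest coefficient agree up to a factor $e^{O(M)}$.

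The first lemma produces many words that differ as functions on a cube.

\begin{Lm}\label{many}
Let $\theta_0$ have level $k-k_0$, and let $U$ be the cube with center
$\theta_0$ and half-side $e^{-t}$. There is an admissible word $W$ of weight
$N_k$ such that
\[
\P\{\|W-w\|_U\le e^{-d}\}\le e^{-L^5d}\quad\text{for every }w\in F.
\]
\end{Lm}

\begin{proof}
Write $N=N_{k-k_0}$, $\tau_*=\tau_{k-k_0}$, $j=j_{\theta_0}$ and
$\zeta=e^t(\theta-\theta_0)$. Let $u$ be admissible of weight $N$ and
$(2t,\tau_*)$-flat at $\theta_0$. Note that $H\lambda=o(t)$.

Let $r$ be a power of two, $I$ a multi-index with $|I|\le r$, and $e_p$ a
standard basis vector. A {\it marker of type} $(r,I,p)$ is a random word $X$,
together with a real random variable $x$ taking finitely many values, such that
always $|x|\le8^r/4$ and
\begin{equation}\label{M1}
\|e^{rt}(X-\Id)-x\zeta^I\hat e_p\|_U\le e^{r\lambda-t},
\end{equation}
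and such that, for all $x_0\in\R$ and $e^{-t}\le\delta\le1$,
\begin{equation}\label{M2}
\P\{|x-x_0|\le\delta^r\}\le re^{\tau_*+\lambda}\sqrt\delta .
\end{equation}
Copies of a marker come with their copies of $x$. We first show that for
$r\le(16L)^{2z}$ there are admissible markers of every type, of weight $2r^3N$.

{\it Step 1: $r=1$.} Consider the one-parameter subgroup of $J$ given by
\[
\chi(x)=(\exp(e^{-t}x\hat e_p),0)\ \text{ if }I=0,\qquad
\chi(x)=(\Id,xe_pe_i^T)\ \text{ if }\zeta^I=\zeta_i .
\]
Let $T$ be the $e^{-2t}$-neighborhood of $\chi([-1,1])$. Choose $y\in T$
uniformly and independently of $u$, and put $\phi=j(u)y^{-1}$. Given $\phi$, the
word $u$ has its original law conditioned on $j(u)\in\phi T$. Only finitely many
such conditional laws occur, so we may reflect $u$ with respect to $\phi$. The
result $X=\tilde u^{-1}u$ has $j(X)\in T^{-1}T$. Thus $j(X)$ is
$O(e^{-2t})$-close to $\chi(x)$ for some $x=x(X)\in[-2,2]$, and Taylor's formula
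gives (\ref{M1}).

The variable $\phi$ ranges over a set of measure $s^{O(1)}$, and its density at
a point $y'$ is $\P\{j(u)\in y'T\}/m(T)$. So, apart from an event of probability
$s^{O(1)}\sqrt\delta$, the density at $\phi$ is at least $\sqrt\delta$. Given
$\phi$ and $\tilde u$, the condition $|x-x_0|\le\delta$ confines $j(u)$ to a set
whose $e^{-2t}$-neighborhood has measure $O(\delta m(T))$. By (\ref{cover}) its
conditional probability is then $O(e^{\tau_*}\sqrt\delta)$. This proves
(\ref{M2}).

{\it Step 2: from $r$ to $2r$.} Let $X,X'$ be independent markers of types
$(r,I,p)$ and $(r,I',p')$. Reflecting $XX'$ with respect to $X'$ gives
$X'^{-1}ZX'$, where $Z=\tilde X^{-1}X$. Reflecting this word with respect to
$(X,\tilde X)$ gives
\[
\tilde X'^{-1}\,(Z^{-1}Z'^{-1}ZZ')\,\tilde X',\qquad Z'=X'\tilde X'^{-1}.
\]
The weight has been multiplied by $8$. By (\ref{M1}), on $U$ this word equals
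\[
\Id+e^{-2rt}\Bigl((x-\tilde x)(x'-\tilde x')\zeta^{I+I'}
\widehat{e_p\times e_{p'}}+O\bigl(8^re^{r\lambda-t}+8^{3r}e^{-rt}\bigr)\Bigr).
\]
So (\ref{M1}) holds for $2r$. Suppose that the new scalar is within
$\delta^{2r}$ of $x_0$. Then either $|x'-\tilde x'|\le\delta^r$, or $x$ is within
$\delta^r$ of a number determined by $\tilde x,x',\tilde x'$. This gives
(\ref{M2}) for $2r$. Every type is obtained in this way.

{\it Step 3.} We show by induction on $l\le2z$ that, with $h=(16L)^l$, there is
an admissible word $W_l$ of weight $L^3h^3N$ such that
\begin{equation}\label{amp}
\P\{\|W_l-w\|_U\le e^{-ht}\}\le\exp\bigl(-(L^3/2)^lt\bigr)
\quad\text{for every }w\in F.
\end{equation}
By (\ref{cover}) we may take $W_0=u$.

Given $W_l$ with $l<2z$, put $r=8Lh$. Arrange the $L^3$ multi-indices with
entries in $\{0,2h,\dots,2h(L-1)\}$ into pairs $(I_{i1},I_{i2})$,
$1\le i\le L^3/2$. Take markers $X_{ip}$ of types $(r,I_{ip},p)$, $p=1,2$, and
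copies $u_i$ of $W_l$, all independent. Reflecting $X_{i1}X_{i2}u_i$ with
respect to $u_i$ gives $u_i^{-1}Z_iu_i$, where $Z_i$ is independent of $u_i$ and
\[
Z_i=\Id+e^{-rt}\Bigl(\sum_{p=1,2}c_{ip}\zeta^{I_{ip}}\hat e_p
+O(e^{-t+o(t)})\Bigr),\qquad c_{ip}=x_{ip}-\tilde x_{ip}.
\]
Let $W_{l+1}$ be the product of these words, conditioned on the event that
$|c_{ip}|\ge e^{-t/4}$ for all $i,p$. Before conditioning, the weight is
$2049L^6h^3N$. This is less than $L^3(16Lh)^3N$, which is at most $HN$. By
(\ref{M2}) and (\ref{room}) the event fails with probability at most
$e^{-t/(9H)}\le e^{-4\lambda HN}$. So $W_{l+1}$ is admissible with the required
weight.

Fix the $Z_i$. Consider two tuples of values $(u_i)$ and $(u_i')$ with
\[
\delta=\max_i\|u_i-u_i'\|_U>e^{-ht},
\]
and put $f_{ip}=(u_i^{-1}-u_i'^{-1})e_p$. The third column of a rotation is the
cross product of the first two, so $\max\|f_{ip}\|_U\ge\delta/4$. The
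difference of the two products is
\[
e^{-rt}\Bigl(\sum_{i,p}c_{ip}\zeta^{I_{ip}}\hat f_{ip}
+O(e^{-t+o(t)}\delta)\Bigr).
\]
Here the terms of higher order in the $Z_i-\Id$ are absorbed in the error,
because $r\ge h+1$. With the same error we may replace each $f_{ip}$ by its
Taylor polynomial of degree $h$. The summands then have no monomials in common,
so the sum has norm at least $e^{-t/4-o(t)}\delta$. Thus the two products differ
by more than $2e^{-2rt}$ in the norm $\|\cdot\|_U$.

It follows that any two tuples whose products are within $e^{-2rt}$ of $w$ agree
up to $e^{-ht}$ in each coordinate. The $u_i$ are still independent and
$2r=16Lh$, so (\ref{amp}) holds for $l+1$.

Finally take $W=W_{2z}$. Here $h=L^{2z+8}\le L^{k_0}$ and
$(L^3/2)^{2z}=L^{k_0+5}$. The weight is
$L^{6z+27}N\le2^{-42}L^{6z+29}N=N_k$.
\end{proof}

The second lemma turns $W$ into a rotation of prescribed size. It uses the Remez
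inequality of Brudnyi and Ganzburg \cite{BrG} in the following form. If $P\ne0$
is a real polynomial of degree at most $M$ on a cube $U\subset\R^3$, then the
set where $|P|\le\epsilon\|P\|_U$ has relative measure at most
$12\epsilon^{1/M}$. Put
\[
M=6L^{k_0+1},\qquad \tau=300L\lambda N_k .
\]
Then $LM\le H$, and $M\tau=o(d)$ by (\ref{room}).

\begin{Lm}\label{size}
Let $U,W$ be as in Lemma \ref{many} and let $d\le\Delta\le2Ld$. For all
$\theta\in U$ outside a subset of relative measure $e^{-\tau}$, there is a
reflection $X$ of $W$ with the following property. With probability at least
$1-e^{2\lambda-\tau}$, the jet $j_\theta(X)=(g,v)$ satisfies
\begin{equation}\label{good}
e^{-\Delta-7M\tau}\le\|g-\Id\|\le e^{-\Delta},\qquad\|v\|\le e^{d-\Delta}.
\end{equation}
\end{Lm}

\begin{proof}
Divide $U$ repeatedly into $\lceil e^\tau\rceil^3$ equal subcubes, and stop when
the half-side first becomes at most $e^{-d/2}$. Let
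$U=U_0\supset\dots\supset U_l$ be the cubes containing $\theta$. Then
$l\le d/\tau\le s$. Since $Mt\ge3\Delta$, a word of length at most $2s^2$ differs
from its Taylor polynomial of degree $M$ by at most $e^{-2\Delta}$ on each of
these cubes. The same holds for first derivatives in the rescaled variable.

For each cube, divide the values of $W$ into {\it classes} by rounding the
entries of all the Taylor coefficients to the nearest multiple of
$e^{-\Delta-M}$. Words in one class are $e^{-\Delta}$-close on the cube. The
words that are $e^{-\Delta}$-close to some member of a given class lie in at most
$e^{O(M^4)}\le e^\lambda$ classes. On $U_l$ the coefficients of degree above $6L$
round to zero, so there are at most $e^{O(L^4d)}$ classes.

Let $q_i(w)$ be the probability of the class of $w$ on $U_i$, and put
\[
p_i(w)=\P\{\|W-w\|_{U_i}\le e^{-\Delta}\}\ge q_i(w).
\]
By Lemma \ref{many}, $p_0\le e^{-L^5d}$. The expectation of $p_i(W)/q_i(W)$ is at
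most $e^\lambda$. Hence, apart from an event of probability
$O(se^{\lambda-\tau})$,
\[
p_i(W)\le e^\tau q_i(W)\ \text{ for all }i,\qquad q_l(W)\ge e^{-L^5d/2}.
\]
In that case $p_l(W)/p_0(W)\ge e^{3\tau l}$, so there is $i<l$ with
\begin{equation}\label{jump}
q_{i+1}(W)\ge e^{2\tau}p_i(W).
\end{equation}
Label $W$ by the least such $i$ together with its class on $U_{i+1}$. Give one
extra label to the values for which there is no such $i$. Let
$X=\tilde W^{-1}W$ be the reflection.

Call a label {\it regular} if it is not the extra one and its probability is at
least $e^{-\tau}$ times that of its class. The other labels have total
probability $O(se^{\lambda-\tau})$. On the regular labels with index $i$, the law
of $(W,\tilde W)$ is at most $e^\tau$ times the law of the pair $(W,W')$ obtained
by resampling $W$ within its class on $U_{i+1}$.

For a regular label we have $\|X-\Id\|_{U_{i+1}}\le e^{-\Delta}$. Passing to the
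Taylor polynomial, we see that the velocity is at most
$e^{O(M)+d/2+\tau-\Delta}$. So both upper bounds in (\ref{good}) hold. By
(\ref{jump}), the event that the label is regular and
$\|W-\tilde W\|_{U_i}\le e^{-\Delta}$ has probability at most $e^{-\tau}$. The
remaining probability of failure is at most $e^\tau\sum_i\psi_i(\theta)$, where
\[
\psi_i(\theta)=\P\bigl\{\|W-W'\|_{U_i}>e^{-\Delta},\
\|W(\theta)-W'(\theta)\|\le e^{-\Delta-7M\tau}\bigr\}.
\]

The law of $(W,W')$ does not change as $\theta$ varies in $U_{i+1}$. For a fixed
pair of values, apply the Remez inequality on $U_i$ to the largest entry of the
Taylor polynomial of $W-W'$. The set of $\theta$ for which the event occurs has
relative measure $O(e^{-7\tau})$ in $U_i$, and so $O(e^{-4\tau})$ in $U_{i+1}$.
Therefore the mean of $\sum_i\psi_i$ over $U$ is $O(se^{-4\tau})\le e^{-3\tau}$.
Outside a set of relative measure $e^{-\tau}$ we have
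$\sum_i\psi_i\le e^{-2\tau}$, and the lemma follows.
\end{proof}

The third lemma fills the scales between $\sigma_k$ and $\sigma_{k+1}$.

\begin{Lm}\label{fill}
Suppose that $\theta\in U$ has level $k$ and satisfies the conclusion of Lemma
\ref{size} for $\Delta=d,2d,\dots,(2L-1)d$. Then $\theta$ has level $k+1$.
\end{Lm}

\begin{proof}
Let $u$ be admissible of weight $N_k$ and $(2d,\tau_k)$-flat at $\theta$. A
{\it block of order} $i$ is a product
\[
Z=\prod_{l=1}^3u_lX_lu_l^{-1},
\]
where the $u_l$ are copies of $u$ and the $X_l$ are copies of the word given by
Lemma \ref{size} for $\Delta=id$, all independent. If $\phi$ is the label in that
lemma, then $uXu^{-1}$ is the reflection of $Wu^{-1}$ with respect to $(\phi,u)$.
So a block is admissible of weight $12N_k$. Form the product
\[
\Pi=u\,P_2\cdots P_{2L-1}\,V_1\cdots V_{2L-1}
\]
of independent factors, where $P_i$ and $V_i$ are blocks of order $i$. The blocks
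$P_i$ will spread the position and the blocks $V_i$ the velocity. Condition on
the event that all the words $X_l$ satisfy (\ref{good}). It fails with
probability at most $12Le^{2\lambda-\tau}\le e^{-4\lambda N_{k+1}}$, so the result
is admissible of weight $N_{k+1}$. We prove flatness for every fixed choice of
these words.

Consider a block of order $i$. Write $j_\theta(u_l)=(g_l,v_l)$ and
$j_\theta(X_l)=(\exp\hat\eta_l,y_l)$, so that
\[
e^{-id-7M\tau}\le|\eta_l|\le2e^{-id},\qquad\|y_l\|\le e^{-(i-1)d},\qquad
\|v_l\|=O(s^2).
\]
With $R_l=\exp\widehat{g_l\eta_l}$, the jet of $u_lX_lu_l^{-1}$ is
$(R_l,(\Id-R_l)v_l+g_ly_l)$. Hence, up to an error $O(s^2e^{-(i+1)d})$,
\begin{equation}\label{block}
j_\theta(Z)=\Bigl(\Id+\sum_l\widehat{g_l\eta_l},\ \
\Phi(g_1,g_2,g_3)-\sum_l\widehat{g_l\eta_l}\,v_l\Bigr),
\end{equation}
where $\Phi=g_1y_1+R_1g_2y_2+R_1R_2g_3y_3$. The size and the Lipschitz constant
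of $\Phi$ are $O(e^{-(i-1)d})$.

Say that a quantity is {\it known to depth} $i$ if it is confined to a given ball
of radius $s^{O(1)}e^{-id}$. Divide $SO(3)^3$ into the Voronoi cells of a maximal
$e^{-2d}$-separated set. We use two facts about a block of order $i$.

(a) Its position is known to depth $i$ and its velocity to depth $i-1$. The
probability that the position lies in a given ball of radius
$s^{O(1)}e^{-(i+1)d}$ is at most $\exp(3\tau_k+O(M\tau)-3d)$.

(b) Given the cell of $(g_1,g_2,g_3)$, the position is known to depth $i+2$ and
the velocity to depth $i$. Assign to each cell any ball of radius
$s^{O(1)}e^{-(i+1)d}$. The probability that the velocity lies in the ball
assigned to the cell is at most $\exp(3\tau_k+O(M\tau)-9d)$.

The statements about depth follow from (\ref{block}) and from the exact formula
$R_1R_2R_3$ for the position. For the probabilities, (\ref{cover}) lets us treat
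the $g_l$ as Haar distributed and the $v_l$ as uniform in a ball of radius
$O(s^2)$, at the cost of a factor $s^{O(1)}e^{3\tau_k}$. Indeed, changing these
variables by $e^{-2d}$ changes (\ref{block}) by $O(s^2e^{-(i+1)d})$ and brings in
only $O(1)$ cells.

For (a), the sum of two independent uniform points of spheres with radii
$r_1,r_2$ has density at most $1/(8\pi r_1r_2|x|)$ at $x$. The mean of $1/|x|$
over any sphere of radius $r_3$ is at most $1/r_3$. So $\sum g_l\eta_l$ has
density at most $e^{3id+O(M\tau)}$.

For (b), let $n_l$ be the direction of $g_l\eta_l$, and let $\vartheta$ be the
largest sine of an angle between two of the $n_l$. The map
$\Psi(x_1,x_2,x_3)=\sum g_l\eta_l\times x_l$ satisfies
\[
\Psi\Psi^T=\sum_l|\eta_l|^2(\Id-n_ln_l^T),\qquad
\det\Psi\Psi^T\ge\vartheta^2\min_l|\eta_l|^6 .
\]
It acts on each of the three columns of the $v_l$. So, given the $g_l$, the
matrix $\sum\widehat{g_l\eta_l}\,v_l$ has density at most
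$e^{9id+O(M\tau)}\vartheta^{-3}$. Since $\P\{\vartheta\le x\}=O(x^4)$, the
expectation of $\vartheta^{-3}$ is finite. This proves (b).

Now suppose that $j_\theta(\Pi)$ is to lie in a given ball of radius $e^{-2Ld}$.
Condition on the cells of all the blocks $V_i$, and reveal the factors in the
order
\[
u,\ P_2,\ V_1,\ P_3,\ V_2,\ \dots,\ P_{2L-1},\ V_{2L-2},\ V_{2L-1}.
\]
The jet of a factor is an $s^{O(1)}$-Lipschitz function of the jets of $\Pi$ and
of the other factors, and its position depends only on their positions. By (a)
and (b), the factors after $u$ have positions known to depth $2$ and velocities
known to depth $1$. This confines $j_\theta(u)$ to a set of probability at most
$s^{O(1)}e^{\tau_k-15d}$. The factors after $P_i$ have positions known to depth
$i+1$, so the position of $P_i$ is confined to a ball as in (a). The factors
after $V_i$ have jets known to depth $i+1$, so the velocity of $V_i$ is confined
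to a ball as in (b).

Multiply the largest conditional probabilities and average over the cells. Since
\[
15d+3d(2L-2)+9d(2L-1)=24Ld=12\sigma_{k+1},
\]
the result is at most $\exp(12L\tau_k+O(LM\tau)-12\sigma_{k+1})$. Finally,
$12L\tau_k+O(LM\tau)\le64L\tau_k=\tau_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For each $k$ as above, cover $\Theta$ by $O(e^{3t})$ cubes of side $e^{-t}$. In
every cube which contains a point of level $k-k_0$, choose one such point
$\theta_0$. The cube then lies in the corresponding $U$. By Lemmas
\ref{many}--\ref{fill}, the points of $\Theta$ which have levels $k-k_0$ and $k$,
but not level $k+1$, lie in a set of measure $O(Le^{-\tau})\le e^{-\lambda}$.

There are $O(\log s)$ values of $k$, and $\sum_se^{-\lambda}\log s<\infty$. So
a.e. $\theta$ avoids all these sets for large $s$. For $k\le k_0$ we have
$\sigma_k^{30}\le n_0$. By Lemma \ref{aux} below, for a.e. $\theta$ and large $s$
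the word $\xi_{n_0}$ shows that $\theta$ has the levels $0,\dots,k_0$. By
induction $\theta$ has the level $k$ for which $s\le\sigma_k<Ls$. The proposition
now follows from (\ref{room}) and (\ref{cover}).
\end{proof}

\section{An Auxiliary Lemma}

It remains to start the induction. Any polynomial bound would do.

\begin{Lm}\label{aux}
For a.e. $\theta$ and all large $\sigma$, the word $\xi_n$ is
$(\sigma,O(\log\sigma))$-flat at $\theta$ for every $n\ge\sigma^{30}$.
\end{Lm}

\begin{proof}
For a.e. $\theta$ the rotations $A,B$ have infinite order and different axes, so
they generate a dense subgroup of $SO(3)$. The traces of $a,b,ab$ are
\[
1+2\cos\alpha,\quad1+2\cos\beta,\quad
4\bigl(\cos\tfrac\alpha2\cos\tfrac\beta2
-\sin\tfrac\alpha2\sin\tfrac\beta2\cos\gamma\bigr)^2-1,
\]
and their differentials are independent for a.e. $\theta$. Fix $\theta$ with both
properties.

We first show that the closure $\Gamma$ of $j_\theta(F)$ is $J$. The image of its
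Lie algebra in $\mathfrak{so}(3)$ is invariant under a dense subgroup, so it is
zero or everything. Suppose it is zero. Then the identity component $\Gamma^0$ is
an $SO(3)$-invariant subspace of $M_3(\R)$, and $\Gamma/\Gamma^0$ is discrete in
$SO(3)\ltimes(M_3(\R)/\Gamma^0)$. By Bieberbach's theorem it is virtually abelian,
which contradicts density in $SO(3)$. So $\Gamma$ maps onto $SO(3)$.

The kernel $V$ of this map is a closed invariant subgroup of $M_3(\R)$. Since
$SO(3)$ is connected and has no fixed vectors in any quotient of $M_3(\R)$, it is
a linear subspace. If it is proper, there is $\eta\ne0$ in $\R^3$ with $v\eta=0$
for all $v\in V$. The affine action $x\mapsto gx+v\eta$ of $\Gamma$ on $\R^3$ then
factors through the compact group $\Gamma/V$, and has a fixed point $x$. This
means that $\partial_\eta w=\hat xw-w\hat x$ at $\theta$ for every word $w$. All
traces then have zero derivative in the direction $\eta$, a contradiction. Thus
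$\Gamma=J$.

Next we use the Solovay--Kitaev argument for perfect groups (cf. \cite{Ku}). The
Lie algebra of $J$ has a basis consisting of $12$ brackets. So an element within
$\delta$ of the identity is, up to $O(\delta^{3/2})$, a product of $12$
commutators of elements within $O(\delta^{1/2})$ of the identity. Moving these
elements by $\delta$ changes the product by $O(\delta^{3/2})$. Hence, if $\delta$
is small and words of length at most $\ell$ approximate the unit ball of $J$
within $\delta$, then words of length at most $49\ell$ approximate it within
$\delta^{4/3}$. Since $49<(4/3)^{14}$, for large $\sigma$ the words of length at
most $\ell=\lceil\sigma^{14}\rceil$ approximate it within $e^{-\sigma}$.
Approximating a uniform point of the ball, we get a $(\sigma,O(1))$-flat word $u$
of length at most $\ell$.

Put $n_1=\lceil768\sigma\ell^2\rceil$. Let $Y$ lie within distance $20n_1$ of the
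identity, and suppose that $\Lambda(Y)>1-12\sigma/n_1$. Let $f$ be a corresponding
unit eigenfunction. For every letter $g$,
\[
\|K_gf-f\|^2\le2(1-\langle K_gf,f\rangle)\le16(1-\Lambda(Y))\le(2\ell)^{-2}.
\]
For $u=g_i\cdots g_1$ with $i\le\ell$ put $K_u=K_{g_1}\cdots K_{g_i}$. Then
$\langle K_uf,f\rangle\ge1/2$. On the other hand, by (\ref{track}) and
(\ref{escape}) the restriction to $Y$ of the expectation of $K_u$ has row sums at
most $\sigma^{O(1)}m(Y)$. Its adjoint has row sums at most $1$. Schur's test gives
$m(Y)\ge\sigma^{-O(1)}$. Since $2n_1\le\sigma^{30}$, Lemma \ref{nash} completes the
proof.
\end{proof}

\section{Exceptional Words}

Removing a thin set does not allow a smaller power of $|w|$ in the exponent of
Theorem \ref{main}. For every pair, the Cauchy--Schwarz inequality gives
\[
\P\{\|\xi_{2n}(A,B)-\Id\|\le\delta\}\ge c\delta^3\qquad(0<\delta\le1).
\]
The probability that $\xi_{2n}$ is shorter than $n/4$, or lies in a given thin
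set, is at most $\exp(-n^{1-o(1)})$. So some word outside that set, of length
comparable to $n$, is within $\exp(-n^{1-o(1)})$ of the identity. We do not know
whether the base $3^{1/3}$ is also best possible.

The essential case of Theorem \ref{main} is $C=\Id$. For $C\ne\Id$ and
$D>\sqrt3$, the estimate (\ref{orbit}) alone gives the conclusion with no
exceptional set. This shortcut is not available in Theorem \ref{main1}.

Our set $\E$ consists of words with a nearly multiple zero. Words with multiple
zeros do exist. The commutators in \cite{KR} vanish to order $\sqrt n$, and higher
orders are obtained in \cite{El,Y}. Our method says nothing about an individual
word of this kind. A natural step toward (\ref{conj}) would be to make the density
of $\E$ exponentially small. By \cite{BG}, as explained in \cite{Br}, this would
already give a spectral gap for a.e. pair. We fall short of it because the ratio
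$N_k/\sigma_k$ grows by the factor $64$ at each step of the induction.

\end{document}
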